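\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
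\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{On a short proof of the optimality of Mallows model averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallows model averaging (MMA) combines least squares estimators with weights that minimize a $C_p$ criterion. Peng, Li and Yang [\emph{J. Amer. Statist. Assoc.} \textbf{120} (2025) 1152--1163] bounded its risk for arbitrary nested models and continuous weights, and deduced that MMA can be asymptotically as good as the best convex combination of the candidates. Their proof relies on sub-Gaussian concentration and on a series of maximal inequalities. In this paper, we give a short, self-contained proof that needs only two variance formulas and the Cauchy--Schwarz inequality. One lemma, built on the dyadic splitting of Rademacher and Menshov, controls the noise for all weights at once. The risk bound then follows from a quadratic inequality that holds for every realization of the data. The proof recovers the original theorem in full and gives somewhat more: four moments of the errors suffice, the mean need not be bounded, and for a bounded mean the complexity term is $O((\log n)^3)$ however the coefficients decay.
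\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

When several regression models are available, model selection keeps one of them, for instance the minimizer of the $C_p$ criterion of \citet{Mallows1973}. Model averaging (MA) takes a convex combination of the fitted models instead. Even for nested models, the best combination can have a risk smaller than that of the best single model by a constant factor \citep{PengYang2022,XuZhang2022}. Whether weights estimated from the data can realize this gain is therefore a basic question.

\citet{Hansen2007} proposed to minimize the $C_p$ criterion over the weights, a method now called Mallows model averaging (MMA). He proved its asymptotic optimality (AOP) for nested models with weights on a fixed grid. \citet{Wan2010} and \citet{Zhang2021} allowed continuous weights, at the price of restricting the candidate set. \citet{PLY2025} showed that both kinds of restriction can forfeit the gain of MA, and removed them in the nested setting. Their main result is a finite sample risk bound for any nested candidate set, continuous weights and an estimated error variance.

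The proof of this bound is long, and it depends on exponential moments of the errors. Later oracle inequalities for MMA \citep{Peng2025,Peng2026} cover more general candidates. They do not contain the nested bound, since their remainders grow polynomially in the number of models or are at least of order $n^{-1/2}$. To our knowledge, the original proof is the only one available. It is natural to ask how much of its machinery is needed.

This paper shows that variances are enough, and makes three contributions. (1) We prove the bound of \citet{PLY2025} at full strength from one elementary lemma and two algebraic identities. No concentration inequality is used, and no result is quoted from the literature. (2) The same proof works for independent errors with finite fourth moments and an arbitrary mean vector, with explicit constants. (3) It yields a complexity term that is never larger than the original one, up to a constant, and is sometimes much smaller. As a result, MMA over all nested models is optimal for a range of exponentially decaying coefficients that the original bound does not cover.

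Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:review} recalls the existing bound and its proof. Section~\ref{sec:main} states our bound and its consequences, and Section~\ref{sec:conclusion} concludes. The entire proof of the risk bound is in Appendix~\ref{app:main}. Appendix~\ref{app:aop} proves the asymptotic statements, and Appendix~\ref{app:related} discusses related work and the sources of the ideas we use.

\section{Problem setup}\label{sec:setup}

\subsection{Setup and notation}

We observe
\[
  \by=\bbf+\beps=\bX\bbeta+\beps\in\mathbb{R}^n,
\]
where $\bX$ is a nonrandom $n\times p_n$ matrix of rank $p_n$. Our only assumption concerns the errors.

\begin{assumption}\label{asmp:moment}
The errors $\epsilon_1,\ldots,\epsilon_n$ are independent, with $\E\epsilon_i=0$, $\E\epsilon_i^2=\sigma^2>0$ and $\E\epsilon_i^4\le\nu\sigma^4$.
\end{assumption}

Necessarily $\nu\ge1$. If $\epsilon_i$ is $\eta$-sub-Gaussian, integrating the tail bound $\mathbb{P}(|\epsilon_i|>t)\le2e^{-t^2/(2\eta^2)}$ shows that $\nu=16(\eta/\sigma)^4$ is admissible.

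Let $\bPi_k$ be the orthogonal projection onto the first $k$ columns of $\bX$. A nested candidate set $\cM$ is specified by model sizes $0=k_0<k_1<\cdots<k_{M_n}\le p_n$, and its $m$-th model has the projection $\bP_m=\bPi_{k_m}$. The set of all nested models, with $k_m=m$ and $M_n=p_n$, is denoted by $\cM_A$. For $\bw$ in the simplex $\cW=\{\bw\in[0,1]^{M_n}:\sum_mw_m=1\}$, put $\bP_{\bw}=\sum_mw_m\bP_m$. The loss, the risk and the Mallows criterion of the MA estimator $\bP_{\bw}\by$ are
\begin{align*}
  L_n(\bw)&=n^{-1}\|\bP_{\bw}\by-\bbf\|^2,\\
  R_n(\bw)&=n^{-1}\|\bP_{\bw}\bbf-\bbf\|^2+n^{-1}\sigma^2\tr(\bP_{\bw}^2),\\
  C_n(\bw)&=n^{-1}\|\by-\bP_{\bw}\by\|^2+2n^{-1}\hat\sigma^2\tr(\bP_{\bw}).
\end{align*}
Here $\hat\sigma^2$ is any estimator of $\sigma^2$, and it may be computed from the same data. Let $\hat\bw$ and $\bw^*$ minimize $C_n$ and $R_n$ over $\cW$, respectively, and write $R_n^*(\cM)=R_n(\bw^*)$. As in \citet{PLY2025}, $Q_n(\cM)$ stands for either of $\E L_n(\hat\bw)$ and $\E R_n(\hat\bw)$. The accuracy of $\hat\sigma^2$ enters through
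\[
  \tau_n(\cM)=\frac{k_{M_n}}{n\sigma^2}\,\E(\hat\sigma^2-\sigma^2)^2 .
\]
We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $a_n\lesssim b_n$ for $a_n=O(b_n)$. In asymptotic statements, $\sigma$ and $\nu$ are fixed.

\subsection{Definitions of optimality}

\begin{definition}
MMA based on $\cM$ achieves the AOP if $Q_n(\cM)\le[1+o(1)]R_n^*(\cM)$ as $n\to\infty$. It achieves the full AOP if $Q_n(\cM)\le[1+o(1)]R_n^*(\cM_A)$.
\end{definition}

\subsection{Reparameterization of the regression model}

Let $\bphi_1,\ldots,\bphi_{p_n}$ be the Gram--Schmidt orthonormalization of the columns of $\bX$, and put $\theta_l=\bphi_l^\top\bbf/\sqrt n$. For $0\le j\le M_n$, define the tail sums
\[
  S_j=\sum_{l=k_j+1}^{k_{M_n}}\theta_l^2,
\]
so that $S_{M_n}=0$. With $\bP_0=\mathbf{0}$, the increments $\bD_j=\bP_j-\bP_{j-1}$ are projections onto mutually orthogonal subspaces. They have ranks $k_j-k_{j-1}$ and satisfy $\|\bD_j\bbf\|^2=n(S_{j-1}-S_j)$. In terms of the cumulative weights $\gamma_j=\sum_{m\ge j}w_m$,
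\begin{equation}\label{eq:gamma}
  \bP_{\bw}=\sum_{j=1}^{M_n}\gamma_j\bD_j,\qquad 1=\gamma_1\ge\gamma_2\ge\cdots\ge\gamma_{M_n}\ge0 .
\end{equation}

\section{Revisiting the existing risk bound}\label{sec:review}

Let $M_n'=\min\{1\le j\le M_n:S_j=0\}$ and
\begin{equation}\label{eq:psi}
  \psi(\cM)=\left[M_n\wedge\left(1+\sum_{j=1}^{M_n-1}\frac{k_{j+1}-k_j}{4k_j}+\sum_{j=1}^{M_n'-1}\frac{S_{j-1}-S_j}{4S_j}\right)\right](1+\log M_n)^2 .
\end{equation}
The result that we reprove is the following.

\begin{theorem}[\citealp{PLY2025}, Theorem~1]\label{thm:ply}
Suppose that the errors are i.i.d.\ and $\eta$-sub-Gaussian, with mean zero and variance $\sigma^2$, and that $\limsup_nn^{-1}\|\bbf\|^2<\infty$. For every nested $\cM$, writing $Q_n,R_n^*,\psi,\tau_n$ for the quantities attached to $\cM$, we have
\begin{equation}\label{eq:ply}
  Q_n\le R_n^*+\frac{C\sigma^2}{n}\psi+\frac{C\sigma}{\sqrt n}(\psi R_n^*)^{1/2}+C\left[\tau_n+(\tau_nR_n^*)^{1/2}\right],
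\end{equation}
where $C$ depends only on the standardized sub-Gaussian parameter $\eta/\sigma$.
\end{theorem}

The original proof bounds the excess risk in terms of six expectations. Four of them are noise sums weighted by the estimated cumulative weights, and each of these is estimated twice, once for each branch of the minimum in \eqref{eq:psi}. This brings in four maxima of normalized sums. Their moments are controlled by the Hanson--Wright inequality \citep{RudelsonVershynin2013}, by sub-Gaussian estimates for linear forms, and by a maximal lemma for variables with exponential moments. The outcome still contains $\E R_n(\hat\bw)$ on its right side, and a further substitution removes it.

The proof given below replaces all of this probabilistic work by one lemma. It has no case distinction, and it takes expectations of the risk only in its last line.

\section{Nested candidate models}\label{sec:main}

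\subsection{A risk bound}

Define $J_n=1+\lfloor\log_2M_n\rfloor$ and
\begin{equation}\label{eq:Lambda}
  \Lambda(\cM)=\Lambda_1+\Lambda_2=\sum_{j=1}^{M_n}\frac{k_j-k_{j-1}}{1+k_j}+\sum_{j=1}^{M_n}\frac{S_{j-1}-S_j}{\sigma^2/n+S_{j-1}} .
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asmp:moment}, for every $n$, every $\bbf$ and every nested $\cM$,
\begin{equation}\label{eq:main}
  \sqrt{Q_n(\cM)}\le\sqrt{R_n^*(\cM)}+15\,\sigma J_n\sqrt{\frac{\nu\Lambda(\cM)}{n}}+3\sqrt{\tau_n(\cM)} .
\end{equation}
\end{theorem}

The idea is as follows. Up to a term free of $\bw$, the criterion and the loss differ from the risk by noise sums whose coefficients are monotone in $j$, and by a term proportional to $\hat\sigma^2-\sigma^2$. Lemma~\ref{lem:key} bounds every such sum by $\sqrt{R_n(\bw)}$ times a single random variable that does not depend on $\bw$. On the square root scale, the risk of $\hat\bw$ can then exceed that of $\bw^*$ only by an additive amount, whose second moment is easy to bound.

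Squaring \eqref{eq:main} and comparing \eqref{eq:Lambda} with \eqref{eq:psi} term by term gives the original result.

\begin{corollary}\label{cor:ply}
We have $J_n^2\Lambda(\cM)\le9\psi(\cM)$. Under Assumption~\ref{asmp:moment} alone, \eqref{eq:ply} holds with $C=4050\nu$. In particular, Theorem~\ref{thm:ply} holds.
\end{corollary}

\begin{remark}
Since $1-1/x\le\log x$, both sums in \eqref{eq:Lambda} are bounded by telescoping sums:
\begin{equation}\label{eq:log}
  \Lambda_1\le\log(1+k_{M_n}),\qquad \Lambda_2\le\log(1+\|\bbf\|^2/\sigma^2).
\end{equation}
Hence $J_n^2\Lambda(\cM)\lesssim(\log n)^3$ whenever $\|\bbf\|^2\lesssim n$. By contrast, $\psi(\cM_A)$ can grow like a power of $n$ when the coefficients decay fast.
\end{remark}

\subsection{Estimation of $\sigma^2$}

For $m\le p_n$ with $m<n$, consider the residual estimator $\hat\sigma_m^2=\|\by-\bPi_m\by\|^2/(n-m)$, and let $\btheta_{-m}=(\theta_{m+1},\ldots,\theta_{p_n})^\top$. The variance formulas used for Theorem~\ref{thm:main} also give
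\begin{equation}\label{eq:sigma}
  \left[\E(\hat\sigma_m^2-\sigma^2)^2\right]^{1/2}\le\frac{2n\|\btheta_{-m}\|^2}{n-m}+3\sigma^2\sqrt{\frac{\nu}{n-m}} .
\end{equation}

\subsection{The full AOP}

For $\cM_A$, put $\varphi(\btheta)=\sum_{j=1}^{M_n'-1}\theta_j^2/S_j$. The next theorem contains Theorem~2 of \citet{PLY2025}, together with their corollary on optimality in loss.

\begin{theorem}\label{thm:aop}
Suppose that Assumption~\ref{asmp:moment} holds. If $\tau_n(\cM)=o[R_n^*(\cM)]$ and $J_n^2\Lambda(\cM)=o[nR_n^*(\cM)]$, then MMA based on $\cM$ achieves the AOP, and $L_n(\hat\bw)/\inf_{\bw\in\cW}L_n(\bw)\to1$ in probability.

In particular, take $\hat\sigma^2=\hat\sigma_{m_n}^2$ with $m_n=\lfloor\kappa n\rfloor\wedge p_n$ and $0<\kappa<1$. Then MMA based on $\cM_A$ achieves the full AOP provided that
\begin{gather}
  (1/n)\vee\|\btheta_{-m_n}\|^4=o[R_n^*(\cM_A)],\label{eq:cond1}\\
  \left[\log p_n+\left\{\varphi(\btheta)\wedge\log(1+\|\bbf\|^2/\sigma^2)\right\}\right](\log p_n)^2=o[nR_n^*(\cM_A)].\label{eq:cond2}
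\end{gather}
\end{theorem}

We illustrate the conditions on the two examples of \citet{PLY2025}, with $p_n=n$.

\begin{example}[Polynomially decaying coefficients]
If $\theta_j=j^{-\alpha_1}$ with $\alpha_1>1/2$, then \eqref{eq:cond1} and \eqref{eq:cond2} hold. The full AOP of MMA based on $\cM_A$ thus requires only four moments of the errors.
\end{example}

\begin{example}[Exponentially decaying coefficients]
If $\theta_j=\exp(-j^{\alpha_2})$ with $0<\alpha_2<1/3$, then \eqref{eq:cond1} and \eqref{eq:cond2} hold. The bound \eqref{eq:ply} does not give the full AOP of $\cM_A$ for any $\alpha_2$ in this example, and \citet{PLY2025} treat it with reduced candidate sets.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The optimality of nested MMA rests on two facts: the cumulative weights are monotone, and the variance of the noise in a block of consecutive models is bounded by an additive function of the block. These facts give the risk bound of \citet{PLY2025} directly, without any information on the tails of the errors beyond their fourth moments. We have not tried to optimize the constants, and we do not claim that the factor $J_n^2$ is necessary. The argument uses nestedness in an essential way and says nothing about non-nested candidates.

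\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

Throughout, we write $M=M_n$ and $J=1+\lfloor\log_2M\rfloor$. Sums over $j$, $m$ and $m'$ run from $1$ to $M$ unless indicated otherwise.

\section{Proof of the risk bound}\label{app:main}

\subsection{Technical lemma}

\begin{lemma}\label{lem:key}
Let $v_1,\ldots,v_M\ge0$ and $V_m=1+v_1+\cdots+v_m$. Let $\xi_1,\ldots,\xi_M$ be random variables whose sums $\xi_I=\sum_{j\in I}\xi_j$ satisfy $\E\xi_I^2\le K\sum_{j\in I}v_j$ for every interval $I\subseteq\{1,\ldots,M\}$. Then there is a random variable $W\ge0$ with $\E W^2\le KJ^2\sum_jv_j/V_j$ such that, at every sample point,
\[
  \Bigl|\sum_ja_j\xi_j\Bigr|\le W\Bigl(1+\sum_ja_j^2v_j\Bigr)^{1/2}\qquad\text{for all }1\ge a_1\ge\cdots\ge a_M\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\cT$ be the family of dyadic intervals $\{i2^s+1,\ldots,(i+1)2^s\}$, $i,s\ge0$, contained in $\{1,\ldots,M\}$. Each index lies in at most $J$ of them. The binary expansion of $m$ partitions $\{1,\ldots,m\}$ into a family $\cT_m\subseteq\cT$ of at most $J$ intervals. Put $V_I=V_{\max I}$ and
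\[
  W^2=J\sum_{I\in\cT}\frac{\xi_I^2}{V_I}.
\]
Since $V_I\ge V_j$ for $j\in I$, we have $\E W^2\le KJ\sum_{I\in\cT}\sum_{j\in I}v_j/V_j\le KJ^2\sum_jv_j/V_j$.

Let $u_m=a_m-a_{m+1}\ge0$, with $a_{M+1}=0$, and let $c_I=\sum_{m:I\in\cT_m}u_m$. Then $a_j=\sum_{m\ge j}u_m$, so $\sum_ja_j\xi_j=\sum_mu_m\xi_{\{1,\ldots,m\}}=\sum_{I\in\cT}c_I\xi_I$. Every $I\in\cT_m\cap\cT_{m'}$ has $V_I\le V_{m\wedge m'}$, and hence
\[
  \sum_{I\in\cT}c_I^2V_I=\sum_{m,m'}u_mu_{m'}\sum_{I\in\cT_m\cap\cT_{m'}}V_I
  \le J\sum_{m,m'}u_mu_{m'}V_{m\wedge m'}=J\Bigl(a_1^2+\sum_ja_j^2v_j\Bigr).
\]
The Cauchy--Schwarz inequality $(\sum_Ic_I\xi_I)^2\le(\sum_Ic_I^2V_I)(\sum_I\xi_I^2/V_I)$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Dividing $\by$ by $\sigma$ and $\hat\sigma^2$ by $\sigma^2$, we may assume that $\sigma=1$. Put
\[
  d_j=k_j-k_{j-1},\qquad b_j=\|\bD_j\bbf\|^2,\qquad g_j=\|\bD_j\beps\|^2-d_j,\qquad h_j=\bbf^\top\bD_j\beps .
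\]
By \eqref{eq:gamma}, the rescaled risk $r(\bw)=nR_n(\bw)$ is
\begin{equation}\label{eq:r}
  r(\bw)=\|(\bI-\bP_M)\bbf\|^2+\sum_j\left[(1-\gamma_j)^2b_j+\gamma_j^2d_j\right]\ge d_1\ge1 .
\end{equation}

\paragraph{Step 1: the noise sums.}
For any orthogonal projection $\bA=(A_{ii'})$, we have $\E\|\bA\beps\|^2=\tr\bA=\sum_{i,i'}A_{ii'}^2$, and by independence
\begin{equation}\label{eq:var}
  \Var\|\bA\beps\|^2=\sum_iA_{ii}^2\Var(\epsilon_i^2)+2\sum_{i\ne i'}A_{ii'}^2\le2\nu\tr\bA,
  \qquad \E(\bbf^\top\bA\beps)^2=\|\bA\bbf\|^2 .
\end{equation}
Taking $\bA=\sum_{j\in I}\bD_j$ shows that Lemma~\ref{lem:key} applies with $K=2\nu$ to $(\xi_j,v_j)=(g_j,d_j)$, and also to $(h_j,b_j)$ read in reverse order. The corresponding sums $\sum_jv_j/V_j$ are $\Lambda_1$ and $\Lambda_2$. Let $W$ be the larger of the two resulting variables, so that $\E W^2\le2\nu J^2\Lambda(\cM)$. For $q\in\{1,2\}$, the sequence $\gamma_j^q\in[0,\gamma_j]$ is nonincreasing, and $(1-\gamma_j)^q\in[0,1-\gamma_j]$ is nondecreasing. Since $1+r(\bw)\le2r(\bw)$, the lemma and \eqref{eq:r} give, for all $\bw\in\cW$,
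\begin{equation}\label{eq:noise}
  \Bigl|\sum_j\gamma_j^qg_j\Bigr|\vee\Bigl|\sum_j(1-\gamma_j)^qh_j\Bigr|\le W\sqrt{2r(\bw)},\qquad q=1,2 .
\end{equation}

\paragraph{Step 2: the loss and the criterion.}
We have $\bD_j(\bP_{\bw}\by-\bbf)=\gamma_j\bD_j\beps-(1-\gamma_j)\bD_j\bbf$ and $\bD_j(\by-\bP_{\bw}\by)=(1-\gamma_j)\bD_j\by$, where $\|\bD_j\by\|^2=b_j+2h_j+g_j+d_j$. Also $\tr\bP_{\bw}=\sum_j\gamma_jd_j$. Expanding the squares gives
\begin{align*}
  nL_n(\bw)-r(\bw)&=\sum_j\left[\gamma_j^2g_j+2(1-\gamma_j)^2h_j-2(1-\gamma_j)h_j\right],\\
  nC_n(\bw)-Z-r(\bw)&=\sum_j\left[\gamma_j^2g_j+2(1-\gamma_j)^2h_j-2\gamma_jg_j+2(\hat\sigma^2-1)\gamma_jd_j\right],
\end{align*}
where $Z=\|(\bI-\bP_M)\by\|^2-\|(\bI-\bP_M)\bbf\|^2+\|\bP_M\beps\|^2$ does not depend on $\bw$. By the Cauchy--Schwarz inequality, $\sum_j\gamma_jd_j\le\sqrt{k_Mr(\bw)}$. Together with \eqref{eq:noise}, this yields, for all $\bw\in\cW$,
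\begin{equation}\label{eq:uniform}
  |nL_n(\bw)-r(\bw)|\vee|nC_n(\bw)-Z-r(\bw)|\le U\sqrt{r(\bw)},
\end{equation}
where $U=5\sqrt2\,W+2\sqrt{k_M}\,|\hat\sigma^2-1|$.

\paragraph{Step 3: completing the proof.}
Write $\hat r=r(\hat\bw)$ and $r^*=r(\bw^*)$. From $C_n(\hat\bw)\le C_n(\bw^*)$ and \eqref{eq:uniform}, we get $\hat r-r^*\le U(\sqrt{\hat r}+\sqrt{r^*})$, that is, $\sqrt{\hat r}\le\sqrt{r^*}+U$. By \eqref{eq:uniform} again, $nL_n(\hat\bw)\le(\sqrt{\hat r}+U/2)^2$. Thus, at every sample point,
\begin{equation}\label{eq:path}
  \sqrt{nR_n(\hat\bw)}\vee\sqrt{nL_n(\hat\bw)}\le\sqrt{r^*}+\tfrac32U .
\end{equation}
Take $L^2$ norms, and use $(\E U^2)^{1/2}\le10J\sqrt{\nu\Lambda(\cM)}+2\sqrt{n\tau_n(\cM)}$. This is \eqref{eq:main}. \qed

\subsection{Proof of Corollary~\ref{cor:ply}}

Every summand in \eqref{eq:Lambda} is at most one, so $\Lambda(\cM)\le2M$. The summands of $\Lambda_2$ with $j>M_n'$ vanish. Bounding the first summand of $\Lambda_1$ and the $M_n'$-th summand of $\Lambda_2$ by one, and decreasing the other denominators, we get
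\begin{equation}\label{eq:compare}
  \Lambda_1\le1+\sum_{j=1}^{M-1}\frac{k_{j+1}-k_j}{k_j},\qquad
  \Lambda_2\le1+\sum_{j=1}^{M_n'-1}\frac{S_{j-1}-S_j}{S_j}.
\end{equation}
So $\Lambda(\cM)$ is at most four times the square bracket in \eqref{eq:psi}. As $J\le\frac32(1+\log M)$, it follows that $J^2\Lambda(\cM)\le9\psi$. Now \eqref{eq:main} gives $\sqrt{Q_n}\le\sqrt{R_n^*}+45\sigma\sqrt{\nu\psi/n}+3\sqrt{\tau_n}$, and squaring yields
\[
  Q_n\le R_n^*+\frac{4050\nu\sigma^2}{n}\psi+\frac{90\sqrt\nu\,\sigma}{\sqrt n}(\psi R_n^*)^{1/2}+18\tau_n+6(\tau_nR_n^*)^{1/2}.
\]
This proves \eqref{eq:ply} with $C=4050\nu$. For Theorem~\ref{thm:ply}, take $\nu=16(\eta/\sigma)^4$. \qed

\section{Proofs of the asymptotic results}\label{app:aop}

\subsection{Proof of (\ref{eq:sigma})}

Let $\bA=\bI-\bPi_m$ and $B=\|\bA\bbf\|^2=n\|\btheta_{-m}\|^2$. Then
\[
  (n-m)(\hat\sigma_m^2-\sigma^2)=B+2\bbf^\top\bA\beps+\left[\|\bA\beps\|^2-(n-m)\sigma^2\right].
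\]
By \eqref{eq:var} and rescaling, the three terms have $L^2$ norms at most $B$, $2\sigma\sqrt B\le B+\sigma^2$ and $\sigma^2\sqrt{2\nu(n-m)}$. Their sum is at most $2B+3\sigma^2\sqrt{\nu(n-m)}$. \qed

\subsection{Proof of Theorem~\ref{thm:aop}}

The AOP follows on dividing \eqref{eq:main} by $\sqrt{R_n^*(\cM)}$. For the loss, take $\sigma=1$ and let $t_n=U/\sqrt{r^*}$, so that $\E t_n^2\to0$. When $t_n<1$, \eqref{eq:uniform} gives $nL_n(\bw)\ge(1-t_n)r(\bw)\ge(1-t_n)r^*$ for all $\bw$, while \eqref{eq:path} gives $nL_n(\hat\bw)\le(1+3t_n/2)^2r^*$. The ratio of the losses is at least one, so it tends to one in probability.

Now let $\cM=\cM_A$. By \eqref{eq:sigma} and \eqref{eq:cond1}, $\tau_n\lesssim(1/n)\vee\|\btheta_{-m_n}\|^4=o(R_n^*)$. Condition \eqref{eq:cond1} also forces $p_n\to\infty$, because $nR_n^*\le\sigma^2p_n$. Hence $J\lesssim\log p_n$. By \eqref{eq:log} and \eqref{eq:compare}, $J^2\Lambda(\cM_A)$ is at most a constant times the left side of \eqref{eq:cond2}, and the first part applies. \qed

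\subsection{Proof of Examples 1--2}

Minimizing each summand of the risk in \eqref{eq:r} separately, and restoring $\sigma$, gives
\[
  nR_n^*(\cM_A)\ge\sum_{j=1}^n\frac{n\theta_j^2\sigma^2}{n\theta_j^2+\sigma^2}\ge\frac{\sigma^2}{2}\,\#\{j\le n:n\theta_j^2\ge\sigma^2\}.
\]
The count is of order $n^{1/(2\alpha_1)}$ in Example~1 and of order $(\log n)^{1/\alpha_2}$ in Example~2. In both examples $\|\bbf\|^2\lesssim n$, so the left side of \eqref{eq:cond2} is $O((\log n)^3)$, and \eqref{eq:cond2} holds. For \eqref{eq:cond1}, note that $\|\btheta_{-m_n}\|^4\lesssim n^{2-4\alpha_1}=o(n^{-1+1/(2\alpha_1)})$ in Example~1, since $(2\alpha_1-1)(4\alpha_1-1)>0$. In Example~2, $\|\btheta_{-m_n}\|^4=o(1/n)$. \qed

\section{Discussions on other related works}\label{app:related}

\subsection{Oracle inequalities for MMA}

For Gaussian errors with known variance, Proposition~7.2 of \citet{Bellec2018} gives a remainder of order $\sqrt{(\log M_n)/n}$ for general affine candidates. \citet{Peng2025} treats arbitrary least squares candidates under a fourth-moment condition, with remainders of order $M_n^2/n$ or $\sqrt{M_n/n}$. That paper attains the optimal risk over all nested models by first grouping the regressors into blocks. Theorem~\ref{thm:aop} attains it under the same moment condition with $\cM_A$ itself.

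For sub-Gaussian errors with known variance, \citet{Peng2026} shows that $C_p$ minimization attains the minimax rate of convex aggregation of affine estimators, using strong convexity, chaining and peeling. This rate is $M_n/n$ for $M_n\le\sqrt n$, which is sharper than \eqref{eq:main} when there are few models. For larger $M_n$ it is at least of order $n^{-1/2}$, so it does not yield Theorem~\ref{thm:ply} when all nested models are combined.

\subsection{Sources of the method}

The cumulative weights, the expansions in Step~2 and the use of summation by parts are present in \citet{PLY2025}; see also \citet{PengYang2022} and \citet{XuZhang2022}. The kernel $k_{m\wedge m'}$ behind the last display in the proof of Lemma~\ref{lem:key} appears in the risk formula of \citet{Hansen2007}. Splitting partial sums into dyadic blocks is the classical device of \citet{Rademacher1922} and \citet{Menchoff1923}. \citet{Serfling1970} used it under second-moment bounds on block sums alone.

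Measuring the error of a risk estimate against the square root of the risk is also standard. It was done by \citet{Kneip1994} for ordered linear smoothers and by \citet{Cavalier2002} for finite families of linear estimators. The monotone sequences in \eqref{eq:gamma} form a family that is neither totally ordered nor finite. Risk estimation over this family was studied by \citet{BeranDumbgen1998} with entropy methods, and its link to isotonic regression is exploited by \citet{Chen2023}.

What we add is the weighted form of the dyadic argument in Lemma~\ref{lem:key}. Dividing each block by the cumulative variance $V_I$ lets one application of the Cauchy--Schwarz inequality cover all monotone coefficients and both branches of $\psi(\cM)$.

\end{document}
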